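\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\PM}{\operatorname{PM}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Beta}{\operatorname{Beta}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Hardness of deterministic approximation for the volumes of matching polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a deterministic polynomial-time approximation scheme (FPTAS) for the volume of the perfect matching polytope, even for graphs of maximum degree $3$, would estimate the acceptance probability of every Boolean formula in deterministic polynomial time. It would therefore imply superpolynomial formula lower bounds.
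We also determine what an FPTAS would mean for two relaxed polytopes when the degree is unbounded.
The fractional matching polytope of $3$-uniform hypergraphs has an FPTAS if and only if every polytope given by facets has one.
The relaxed independence polytope, truncated by $[0,\frac12+\Delta^{-1+c}]$ for any $c>0$, is at least as hard as counting linear extensions of arbitrary posets.
Our approach is based on using repeated edges to concentrate the uniform measure.
\end{abstract}
\maketitle

\section{Introduction}

Volume is the standard example of a quantity for which randomness provably helps.
Given a membership oracle for a convex body, the algorithm of Dyer, Frieze, and Kannan \cite{DFK91} approximates its volume in randomised polynomial time, while every deterministic algorithm needs exponentially many queries \cite{Ele86,BF87}.
The lower bound says nothing about explicit inputs.
There one asks for a \emph{fully polynomial-time approximation scheme} (FPTAS), namely a deterministic algorithm that returns the volume within a factor $e^{\pm\eps}$ in time polynomial in the input size and $1/\eps$.
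No FPTAS is known for polytopes given by facets, and the general estimates of \cite{BR21,Tan26} lose exponential factors.

Attention has therefore turned to polytopes that come from graphs.
Gamarnik and Smedira \cite{GS23} gave a quasi-polynomial algorithm for a truncation of the relaxed independence polytope, and Bencs and Regts \cite{BR24} gave an FPTAS for a milder truncation.
Guo and N \cite{GN24} gave an FPTAS for truncated fractional matching polytopes of graphs and hypergraphs, and asked how much truncation is needed.
All three papers bound the maximum degree, and all three work with relaxations.
For spin systems, Yin and Zhang \cite{YZ26} recently removed the degree bound from several deterministic counting algorithms.

In this paper, we ask whether the volume algorithms can be extended to integral polytopes, or to unbounded degree.
We show that each extension would solve a general open problem.
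We begin with the integral polytope.

\begin{definition}[Perfect matching polytope]
For a graph $G=(V,E)$, the \emph{perfect matching polytope} $\PM(G)\subseteq\mathbb R^E$ is the convex hull of the incidence vectors of the perfect matchings of $G$.
Its volume is the Euclidean volume within its affine hull.
\end{definition}

The inequalities defining $\PM(G)$ are known \cite{Edm65} and can be separated in polynomial time \cite{PR82}, so the randomised algorithm of \cite{DFK91} applies.
Our main result is that derandomising this one application is as hard as derandomising all Boolean formulas.

\begin{theorem}\label{thm:PM}
Suppose there is an FPTAS for $\Vol(\PM(G))$ on simple graphs of maximum degree $3$.
Then there is a deterministic algorithm that, given a Boolean formula $\varphi$ over $\{\wedge,\vee,\neg\}$ and $\eps>0$, computes $\Pr_z[\varphi(z)=1]$ within $\pm\eps$ in time polynomial in the size of $\varphi$ and $1/\eps$.
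Here $z$ is a uniformly random assignment.
\end{theorem}

The conclusion places randomised uniform $\mathsf{NC}^1$ in $\mathsf P$.
By the work of Murray and Williams \cite{MW18}, it also implies that nondeterministic quasi-polynomial time does not have polynomial-size formulas, which is a long-standing open problem.
The reduction has polynomial size, so a quasi-polynomial volume algorithm would give the same lower bound.

Next we keep the relaxations and drop the degree bound.
As in \cite{GN24}, a hypergraph may have repeated hyperedges.

\begin{definition}[Fractional matching polytope]
For a hypergraph $H=(V,E)$, let
\[
P_H:=\Big\{x\in[0,1]^E \;\Big|\; \sum_{e\ni v}x_e\le 1\text{ for every }v\in V\Big\}.
\]
\end{definition}

\begin{theorem}\label{thm:hyper}
There is an FPTAS for $\Vol(P_H)$ on $3$-uniform hypergraphs if and only if there is an FPTAS for the volume of every rational polytope given by linear inequalities.
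\end{theorem}

Thus the family studied in \cite{GN24}, with neither truncation nor a degree bound, already contains the general problem.
The remaining polytope is the one of \cite{GS23,BR24}.

\begin{definition}[Truncated relaxed independence polytope]
For a graph $G=(V,E)$ and $0\le\delta\le\frac12$, let
\[
I_{G,\delta}:=\big\{x\in[0,\tfrac12+\delta]^V \;\big|\; x_u+x_v\le 1\text{ for every }uv\in E\big\}.
\]
\end{definition}

The FPTAS of \cite{BR24} allows $\delta=O(1/\Delta)$, where $\Delta$ is the maximum degree.
When $\Delta$ is part of the input, improving the exponent of $\Delta$ would give an FPTAS for counting linear extensions, another classical open case of derandomisation.

\begin{theorem}\label{thm:ind}
Fix $c\in(0,\frac12]$.
Let $\delta(\Delta)$ be a rational function value computable in time polynomial in $\Delta$, with $\Delta^{-1+c}\le\delta(\Delta)\le\frac12$ for all large $\Delta$.
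If there is an FPTAS for $\Vol(I_{G,\delta(\Delta)})$ on bipartite graphs $G$, where $\Delta$ is the maximum degree of $G$, then there is an FPTAS for the number of linear extensions of an arbitrary poset.
For $\delta\equiv\frac12$, the converse also holds.
\end{theorem}

In all three theorems, the FPTAS in the hypothesis can be replaced by a polynomial-time algorithm with approximation ratio $\exp(m^{1-\gamma})$, where $m$ is the number of variables and $\gamma>0$ is fixed.
Indeed, volume is multiplicative over disjoint unions.
Running such an algorithm on $r$ copies and taking the $r$-th root gives the ratio $\exp(m^{1-\gamma}r^{-\gamma})$.

The three proofs share one device.
Repeating an edge multiplies the uniform measure by a power of that edge's variable, so we can concentrate the measure near a chosen point and at a chosen scale.
For Theorem \ref{thm:PM}, we choose a point near which the exponentially many facets express a minimum $s$--$t$ cut with independent random capacities.
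The minimum cut then evaluates a formula on random bits.
This uses the transformation of Fisher \cite{Fis66}, the sums of circuits theorem of Seymour \cite{Sey79}, and the slice technique of Berkowitz \cite{Ber82}.
The idea of simulating gates by cuts, with weights that decrease towards the output, goes back to Goldschlager, Shaw, and Staples \cite{GSS82}.

The closest precedent for Theorem \ref{thm:hyper} is the universality of $3$-way transportation polytopes, due to De Loera and Onn \cite{DO06}.
That result relies on equations, which a down-closed polytope does not have.
The closest precedent for Theorem \ref{thm:ind} is the $\#\mathsf P$-completeness of counting linear extensions in height two \cite{DP20}, which concerns exact counting.

Our results are reductions.
They are not unconditional lower bounds, and all of these volumes have an FPTAS if promise-$\mathsf{BPP}$ equals promise-$\mathsf P$.
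They also do not settle the question of \cite{GN24} for untruncated fractional polytopes of bounded degree.

The paper is organised as follows.
Theorem \ref{thm:PM} is proved in Section \ref{sec:PM}, Theorem \ref{thm:hyper} in Section \ref{sec:hyper}, and Theorem \ref{thm:ind} in Section \ref{sec:ind}.
Section \ref{sec:discuss} discusses the limits of the reductions.

\section{Perfect matching polytope}\label{sec:PM}

We use two elementary facts throughout.
First, for a measurable $f\ge0$,
\begin{equation}\label{eqn:merge}
\int_{\mathbb R_{\ge0}^\alpha}f(x_1+\dots+x_\alpha)\,dx=\int_0^\infty f(y)\,\frac{y^{\alpha-1}}{(\alpha-1)!}\,dy.
\end{equation}
Second, if $\alpha,\beta$ are positive integers, $\nu=\alpha+\beta$, and $X\sim\Beta(\alpha,\beta)$, then
\begin{equation}\label{eqn:beta}
\Pr\big[\,|X-\alpha/\nu|\ge\theta\,\big]\le 2e^{-\nu\theta^2}.
\end{equation}
To see this, view $X$ as the $\alpha$-th smallest of $\nu-1$ independent uniform variables.
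Each one-sided event forces a binomial variable with $\nu-1$ trials to deviate from its mean by at least $(\nu-1)\theta$.
Hoeffding's inequality and $2(\nu-1)\ge\nu$ give \eqref{eqn:beta}.

\subsection{From volumes to weighted cycle polytopes}

For a graph $H$, let $\Cyc(H)$ be the convex hull of the incidence vectors of its even subgraphs, including the empty one.
For a vertex set $U$, let $\partial U$ be the set of edges with exactly one endpoint in $U$.

\begin{proposition}[Seymour \cite{Sey79}]\label{prop:seymour}
A vector $x\ge0$ is a nonnegative combination of incidence vectors of cycles of $H$ if and only if
\begin{equation}\label{eqn:cut}
x_e\le\sum_{f\in\partial U\setminus\{e\}}x_f\qquad\text{for every vertex set $U$ and every }e\in\partial U.
\end{equation}
\end{proposition}

Every point of $\Cyc(H)$ satisfies \eqref{eqn:cut}.
Conversely, if $x\ge0$ satisfies \eqref{eqn:cut} and $\sum_ex_e\le1$, then the coefficients in Proposition \ref{prop:seymour} sum to at most $1$, and so $x\in\Cyc(H)$.

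\begin{lemma}\label{lem:fisher}
Let $H$ be a cubic graph such that $\Cyc(H)$ is full-dimensional, and let $\alpha_e,\beta_e$ be positive integers for $e\in E(H)$.
In time polynomial in $\sum_e(\alpha_e+\beta_e)$, one can construct a simple graph $G$ of maximum degree $3$ and a rational number $\kappa>0$ such that
\[
\Vol(\PM(G))=\sqrt\kappa\int_{\Cyc(H)}\prod_e x_e^{\alpha_e-1}(1-x_e)^{\beta_e-1}\,dx.
\]
\end{lemma}

\begin{proof}
Replace each vertex $v$ of $H$ by a triangle with corners $(v,e)$, one for each edge $e\ni v$.
Replace each edge $e=uv$ by a path of length three from $(u,e)$ to $(v,e)$.
Call the result $G_0$.

A perfect matching of $G_0$ uses, on each path, either the middle edge or both outer edges.
It also uses at most one edge of each triangle.
Hence the paths whose middle edge is used form an even subgraph of $H$, and every even subgraph arises from exactly one perfect matching.
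If the even subgraph has incidence vector $x$, then the middle edge of $e$ has value $x_e$, and the outer edges have value $1-x_e$.
The triangle edge joining $(v,e)$ and $(v,f)$ has value $(x_e+x_f-x_g)/2$, where $g$ is the third edge at $v$.
This is an affine bijection from $\Cyc(H)$ to $\PM(G_0)$.

Next, replace the middle edge of each $e$ by $\alpha_e$ parallel copies, and one outer edge by $\beta_e$ parallel copies, to obtain $G_1$.
A nonnegative vector lies in $\PM(G_1)$ if and only if summing over parallel copies gives a point of $\PM(G_0)$.
For the ``if'' direction, draw a random perfect matching of $G_0$ with these sums as marginals, and choose a copy of each of its edges in the required proportions.
As coordinates on $\PM(G_1)$, take $x$ together with all but one copy of each repeated edge.
In these coordinates the polytope is a full-dimensional body $K$ with
\[
\Vol(K)=\int_{\Cyc(H)}\prod_e\frac{x_e^{\alpha_e-1}(1-x_e)^{\beta_e-1}}{(\alpha_e-1)!\,(\beta_e-1)!}\,dx.
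\]

Finally, while some vertex $v$ has degree at least $4$, replace it by a path $v'wv''$.
Give two of its edges to $v'$ and the rest to $v''$.
Then subdivide every edge twice, which removes parallel edges.
Both operations are bijections on perfect matchings, under which the old and new coordinates are affine functions of each other.
So for the final graph $G$, the polytope $\PM(G)$ is the image of $K$ under an explicit injective rational affine map.
If $A$ is its linear part, then $\Vol(\PM(G))=\sqrt{\det(A^{\mathsf T}A)}\,\Vol(K)$.
\end{proof}

\subsection{From formulas to minimum cuts}

A \emph{threshold formula} has inputs $z_1,\dots,z_n$ and gates.
A gate $g$ has $k_g$ incoming wires and an integer threshold $r_g$, and outputs $1$ if at least $r_g$ of these wires carry $1$.
Every gate except the output feeds exactly one wire, while an input may feed many.
Write $|z|=\sum_iz_i$.

\begin{lemma}\label{lem:slice}
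Given a Boolean formula $\varphi$ on $n\ge2$ variables, one can construct in polynomial time threshold formulas $F_0,\dots,F_n$ such that
\[
\Pr[\varphi=1]=\sum_{k=0}^n\big(\Pr[F_k=1]-\Pr[\,|z|>k\,]\big).
\]
\end{lemma}

\begin{proof}
Push the negations to the leaves.
Obtain $\varphi_k$ by replacing each leaf $\neg z_i$ with a new gate testing $\sum_{j\ne i}z_j\ge k$.
Then $\varphi_k(z)=\varphi(z)$ whenever $|z|=k$.
Take $F_k=[\,|z|\ge k+1\,]\vee\big([\,|z|\ge k\,]\wedge\varphi_k\big)$.
\end{proof}

Fix a threshold formula $F$ on $n\ge2$ inputs.
Let $V$ be its set of inputs and gates, and let $o$ be its output gate.
Define weights by
\[
w_h=1+\sum_{h\to g}w_g,
\]
where the sum is over the wires leaving $h$.
The weight of a gate is at most the number of gates, so all weights are polynomially bounded.

We build an undirected network $N$ on $V\cup\{s,t\}$.
It depends on a large integer $B$, a bit $b$, and nonnegative numbers $X_i,Y_i$ for $i\in[n]$.
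\begin{itemize}
\item \emph{Logic edges.}
Each wire $h\to g$ gives an edge $hg$ of capacity $2w_g$.
For each gate $g$, put $\lambda_g=w_g(4r_g-2k_g-2)$.
Add an edge $gt$ of capacity $\lambda_g$ if $\lambda_g>0$, and an edge $gs$ of capacity $-\lambda_g$ if $\lambda_g<0$.
\item \emph{Ballast edges.}
Each $v\in V$ has two edges to $s$ and two edges to $t$.
They have capacity $B$, with the following exceptions.
One edge from $o$ to $t$ has capacity $B+b$.
For each input $i$, one edge to $s$ has capacity $X_i$, and one edge to $t$ has capacity $Y_i$.
We call these $2n$ edges \emph{noisy}.
\end{itemize}
Let $W$ be the largest of the weights and the logic capacities.
Let $\mu_b(X,Y)$ be the value of a minimum $s$--$t$ cut.

\begin{lemma}\label{lem:mincut}
We always have $0\le\mu_1-\mu_0\le1$.
If $|X_i-Y_i|>2W$ for every $i$, then $\mu_1-\mu_0=F(z)$, where $z_i=1$ if and only if $X_i>Y_i$.
\end{lemma}

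\begin{proof}
The first claim holds because the two networks differ by one unit on one edge.
Describe a cut by $y\in\{0,1\}^V$, where $y_v=1$ on the side of $s$.
Up to a term independent of $y$ and $b$, its value is
\[
\sum_g\Big(2w_g\sum_{h\to g}|y_g-y_h|+\lambda_gy_g\Big)+\sum_i\big(X_i(1-y_i)+Y_iy_i\big)+b\,y_o.
\]
Let $y$ be a minimiser.
Flipping $y_h$ changes the terms of the gates that $h$ feeds by at most $2(w_h-1)$ in total.
Hence $y_i=z_i$ for each input $i$, since otherwise flipping $y_i$ gains more than $2W$.

For a gate $g$, changing $y_g$ from $0$ to $1$ changes its own term by
\[
w_g\Big(4\Big(r_g-\sum_{h\to g}y_h\Big)-2\Big).
\]
This is at most $-2w_g$ if the threshold is met, and at least $2w_g$ otherwise.
So if $y_g$ disagrees with its incoming wires, flipping it gains at least $2w_g-2(w_g-1)-1>0$.
Therefore, for both values of $b$, the unique minimiser is the evaluation of $F$ at $z$.
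\end{proof}

\subsection{Minimum cuts as lengths of fibres}

Let $m$ be the number of edges of $N$, and assume $B\ge4W$.
Add a new edge $e_0=st$.
Then replace each node $v$ by a cycle of length $\deg(v)$, called its \emph{ring}, and attach one of the edges of $v$ to each ring vertex.
The result is a cubic graph $H$ with $2(m+1)$ ring edges and $m+1$ other edges.

\begin{lemma}\label{lem:conn}
A cut of $H$ that splits no ring contains at least four ballast edges.
Every cut of $H$ contains at least three edges.
\end{lemma}

\begin{proof}
Suppose no ring is split.
If the cut separates $s$ from $t$, it contains two ballast edges of every $v\in V$, and $|V|\ge2$.
Otherwise it contains all four ballast edges of some $v$.

A split ring contributes at least two edges, so it remains to treat cuts that split only the ring of one node $v$.
The network $N-v$ is connected.
If the other rings are not all on one side, the cut contains an edge of $N-v$.
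If they are, then some vertex of the ring of $v$ lies on the opposite side, and its non-ring edge is cut.
\end{proof}

Give each edge $e\ne e_0$ of $H$ an integer \emph{nominal capacity} $c_e$.
It is $2mB$ for ring edges, $B$ for noisy edges, and the capacity in $N$ for all other edges.
Put $S=16m^2B$ and fix $\theta\in(0,\frac14]$.
Call a vector $\xi=(\xi_e)_{e\ne e_0}$ \emph{good} if $|\xi_e-B|\le B/2$ on noisy edges and $|\xi_e-c_e|\le\theta$ on all other edges.
Let $\mu(\xi)$ be the minimum $s$--$t$ cut value of $N$ with capacities $\xi$.

\begin{lemma}\label{lem:fibre}
Let $\xi$ be good.
The set of values $\zeta$ for the edge $e_0$ such that $(\xi,\zeta)/S\in\Cyc(H)$ contains $[2\theta,\mu(\xi)]$ and is contained in $[0,\mu(\xi)]$.
\end{lemma}

\begin{proof}
Apply \eqref{eqn:cut} to $e_0$ and a minimum $s$--$t$ cut of $N$.
This gives $\zeta\le\mu(\xi)$.

Now let $2\theta\le\zeta\le\mu(\xi)$.
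Every edge of $N$ has value at most $3B/2$, so $\zeta\le3mB/2$.
The coordinates of $(\xi,\zeta)$ therefore sum to at most $3mB+2(m+1)(2mB+1)\le S$.
It remains to check \eqref{eqn:cut} for every cut and every edge $e$ in it.

Suppose the cut splits no ring.
If $e=e_0$, the inequality follows from $\zeta\le\mu(\xi)$.
If $e\ne e_0$, then $e$ has value at most $3B/2$.
By Lemma \ref{lem:conn}, the cut contains three ballast edges other than $e$, each of value at least $B/2$.

Suppose the cut splits a ring, so that it contains two ring edges.
If $e$ is not a ring edge, then either of these two has a larger value than $e$.
If $e$ is a ring edge, then another ring edge in the cut has value at least $\xi_e-2\theta$.
By Lemma \ref{lem:conn} there is a third edge in the cut, and every edge has value at least $2\theta$.
\end{proof}

In particular, $\Cyc(H)$ is full-dimensional.

\subsection{Proof of Theorem \ref{thm:PM}}

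\begin{proof}[Proof of Theorem \ref{thm:PM}]
By Lemma \ref{lem:slice}, it suffices to estimate $\Pr[F=1]$ within $\pm\eps$ for a threshold formula $F$.
Construct $N$ and $H$ as above, and let $T$ be a large integer.
Put $\nu_e=S$ for noisy edges and $\nu_e=ST$ for the other edges $e\ne e_0$.
Choose
\[
\alpha_e=\nu_ec_e/S,\qquad\beta_e=\nu_e-\alpha_e\quad(e\ne e_0),\qquad\qquad\alpha_{e_0}=\beta_{e_0}=1.
\]
These are positive integers.
Let $x_e\sim\Beta(\alpha_e,\beta_e)$ be independent for $e\ne e_0$, and put $\xi=Sx$.
Let $X_i,Y_i$ be the values of $\xi$ on the noisy edges.
Their law does not depend on $b$.

Let $J_b$ be the expected length of the set of $\zeta$ with $(\xi,\zeta)/S\in\Cyc(H)$.
Up to an explicit rational factor, $J_b$ is the integral in Lemma \ref{lem:fisher}.
As $J_b\le S$, one call to the FPTAS, with relative error $\Theta(\eps/S)$, gives $J_b$ within $\pm\eps/10$.

By \eqref{eqn:beta}, the probability that $\xi$ is not good is at most
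\[
\pi:=6(m+1)\big(e^{-B/(64m^2)}+e^{-T\theta^2/S}\big).
\]
If $\xi$ is good, then $|\mu(\xi)-\mu_b(X,Y)|\le m\theta$.
For every $\xi$, both the length and $\mu_b(X,Y)$ lie in $[0,mS]$.
Thus Lemma \ref{lem:fibre} gives
\begin{equation}\label{eqn:J}
\big|J_b-\Ex\,\mu_b(X,Y)\big|\le(m+2)\theta+mS\pi.
\end{equation}

The variables $X_i,Y_i$ are independent and identically distributed, so the bits $z_i$ in Lemma \ref{lem:mincut} are independent and uniform.
The density of $X_i$ is log-concave, with variance $B(S-B)/(S+1)\ge B/2$.
A log-concave density on the line with variance $\sigma^2$ is at most $1/\sigma$ everywhere \cite[Lemma 5.5]{LV07}.
Hence $\Pr[\,|X_i-Y_i|\le2W\,]\le6W/\sqrt B$, and Lemma \ref{lem:mincut} gives
\begin{equation}\label{eqn:diff}
\big|\Ex\,\mu_1-\Ex\,\mu_0-\Pr[F=1]\big|\le\frac{6nW}{\sqrt B}.
\end{equation}

The numbers $m$ and $W$ depend only on $F$.
Take $\theta=\eps/(20(m+2))$, then $B=\lceil Cn^2m^4W^2/\eps^2\rceil$, and then $T=\lceil CS^2/(\theta^2\eps)\rceil$, for a large absolute constant $C$.
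The right-hand sides of \eqref{eqn:J} and \eqref{eqn:diff} are then at most $\eps/10$.
So our estimate of $J_1-J_0$ is within $\eps$ of $\Pr[F=1]$.
All parameters are polynomial in the size of $F$ and $1/\eps$, and so are the two graphs given to the FPTAS.
\end{proof}

\section{Hypergraph matching polytope}\label{sec:hyper}

We now turn to Theorem \ref{thm:hyper}.
For a hypergraph $H=(V,E)$ with nonempty hyperedges and \emph{capacities} $c\in\mathbb R_{\ge0}^V$, let
\[
Z_H(c):=\Vol\Big\{x\in\mathbb R_{\ge0}^E\;\Big|\;\sum_{e\ni v}x_e\le c_v\text{ for every }v\in V\Big\}.
\]
This function is nondecreasing in each $c_v$ and homogeneous of degree $|E|$.
Moreover, $\Vol(P_H)=Z_H(\mathbf 1)$.
We first simulate an arbitrary polytope using capacities, and then remove them.

\subsection{Simulating equations}

A general polytope has coefficients of both signs, and a variable may occur in many constraints.
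Both issues are easy to handle with equations $y+y'=2$.
We only have inequalities, so we repeat hyperedges until these inequalities are nearly tight.
The difficulty is that repetition also distorts the measure along the face that we want to measure.
With $N$ repetitions, the slack has order $N^{-1}$, while the distortion becomes visible at distance $N^{-1/2}$.
We place the polytope at the intermediate scale $N^{-2/3}$.

\begin{lemma}\label{lem:embed}
Let $Q=\{u\in\mathbb R^d\mid\langle a_i,u\rangle\le b_i,\ i\in[r]\}$, where $a_i\in\mathbb Z^d\setminus\{0\}$ and the $b_i$ are positive integers.
Let $\ell$ be an integer such that $\sum_i\|a_i\|_1\le\ell$, $\max_ib_i\le\ell$, and $Q\subseteq[-\ell,\ell]^d$.
In time polynomial in $d$, $\ell$ and $1/\eps$, one can construct a hypergraph $H$ with hyperedges of size at most $3$, positive capacities $c$, and a rational number $\kappa$, such that $\kappa Z_H(c)=e^{\pm\eps}\Vol(Q)$.
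The capacities have polynomially bounded numerators and a polynomially bounded common denominator.
\end{lemma}

\begin{proof}
Let $K$ be a large integer, and put $M=K^2$ and $N=K^3$.
For each $j\in[d]$, create hyperedges $e_{j,1},\dots,e_{j,2\ell}$.
For each $t<2\ell$, put a new \emph{link} vertex of capacity $2$ into both $e_{j,t}$ and $e_{j,t+1}$.
There are $p=d(2\ell-1)$ link vertices.

For each $i\in[r]$, create a \emph{row} vertex of capacity $\|a_i\|_1+b_i/M$.
For each $j$, put it into $|a_{ij}|$ of the hyperedges $e_{j,t}$, using even $t$ if $a_{ij}>0$ and odd $t$ if $a_{ij}<0$.
Since $\sum_i|a_{ij}|\le\ell$, different rows can use different hyperedges.
So every hyperedge has size at most $3$.

Let $k_e\in\{1,2\}$ be the number of link vertices in $e$.
Form $H$ by taking $1+Nk_e$ copies of each $e$.
By \eqref{eqn:merge},
\[
Z_H(c)=\frac{\mathcal I}{\prod_e(Nk_e)!},\qquad\text{where}\quad\mathcal I=\int\prod_ey_e^{Nk_e}\,dy,
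\]
and the integral is over all $y\ge0$ that respect the capacities.

Change variables to $u_j=M(1-y_{j,1})$ and $s_{j,t}=2-y_{j,t}-y_{j,t+1}$, so that $dy=M^{-d}\,du\,ds$.
The link constraints become $s\ge0$.
Let $\sigma=\sum_{j,t}s_{j,t}$.
Induction on $t$ gives
\begin{equation}\label{eqn:chain}
\big|y_{j,t}-1-(-1)^tu_j/M\big|\le\sigma.
\end{equation}
So the $i$-th row constraint has the form $\langle a_i,u\rangle\le b_i+\eta_i(s)$ with $|\eta_i(s)|\le M\ell\sigma$.
As $b_i\ge1$, the set $Q_s$ of all $u$ satisfying the row constraints obeys
\begin{equation}\label{eqn:sandwich}
(1-M\ell\sigma)\,Q\subseteq Q_s\subseteq(1+M\ell\sigma)\,Q,
\end{equation}
where the first inclusion is for $M\ell\sigma<1$.

Put $\psi(y)=y-1-\log y$.
Then $\psi\ge0$, and $\psi(y)\le(y-1)^2$ when $|y-1|\le\frac12$.
Summing over link vertices shows that $\sum_ek_e(y_e-1)=-\sigma$.
Hence
\[
\prod_ey_e^{Nk_e}=e^{-N\sigma}\exp\Big(-N\sum_ek_e\psi(y_e)\Big).
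\]
Let the $s_{j,t}$ be independent exponential variables of rate $N$.
We obtain
\[
M^dN^p\,\mathcal I=\Ex_s\int_{Q_s}\mathbf 1[y\ge0]\exp\Big(-N\sum_ek_e\psi(y_e)\Big)\,du.
\]
By \eqref{eqn:sandwich}, for $K>d\ell$ the right-hand side is at most
\[
\Vol(Q)\,\Ex\,e^{dM\ell\sigma}=\Vol(Q)\,(1-d\ell/K)^{-p}.
\]

For a lower bound, Markov's inequality gives $\sigma\le K^{-5/2}$ with probability at least $1-pK^{-1/2}$.
On this event, for $K>4\ell^2$, the set $Q_s$ contains $(1-\ell K^{-1/2})Q$.
For $u$ in this smaller set, \eqref{eqn:chain} gives $|y_e-1|\le2\ell/K^2\le\frac12$.
Thus $y\ge0$ and $N\sum_ek_e\psi(y_e)\le16d\ell^3/K$.
The right-hand side is therefore at least
\[
\Vol(Q)\,(1-pK^{-1/2})\,(1-\ell K^{-1/2})^d\,e^{-16d\ell^3/K}.
\]
Both bounds are within a factor $e^{\pm\eps}$ of $\Vol(Q)$ when $K$ is a sufficiently large multiple of $d^2\ell^3/\eps^2$.
\end{proof}

\subsection{Removing the capacities}

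\begin{lemma}\label{lem:unit}
Let $H=(V,E)$ have nonempty hyperedges of size at most $3$, and let each $c_v\in(0,1)$ be a multiple of $1/q$.
In time polynomial in the size of $H$, $q$ and $1/\eps$, one can construct a $3$-uniform hypergraph $H'$ and a rational number $\kappa$ such that $\kappa\Vol(P_{H'})=e^{\pm\eps}Z_H(c)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a multiple of $q$.
For each $v\in V$, add a new vertex $v'$, together with $\nu(1-c_v)$ copies of the hyperedge $\{v,v'\}$ and $\nu c_v-1$ copies of $\{v'\}$.
Pad every hyperedge to size $3$ with private new vertices, whose constraints are redundant.
This is $H'$.

The new variables at $v'$ range over a standard simplex of dimension $\nu-1$.
For a uniform point of this simplex, the capacity that remains at $v$ is $\tilde c_v\sim\Beta(\nu c_v,\nu(1-c_v))$.
Hence
\[
\Vol(P_{H'})=\big((\nu-1)!\big)^{-|V|}\;\Ex\,Z_H(\tilde c),
\]
where the $\tilde c_v$ are independent.

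Put $m=|E|$ and $\theta=\eps/(4qm)$.
If $|\tilde c_v-c_v|\le\theta$ for all $v$, then monotonicity and homogeneity give
\[
(1-q\theta)^m\le Z_H(\tilde c)/Z_H(c)\le(1+q\theta)^m.
\]
In every case the ratio lies in $[0,q^m]$.
By \eqref{eqn:beta}, the first situation fails with probability at most $2|V|e^{-\nu\theta^2}$.
So it suffices to take $\nu\ge\theta^{-2}\big(m\log q+\log(8|V|/\eps)\big)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:hyper}}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
One direction is immediate, since $P_H$ is given by linear inequalities.
For the other, let $P\subseteq\mathbb R^d$ be a rational polytope.
Linear programming decides whether $P$ is full-dimensional, so assume that it is.
The rounding algorithm of \cite[Theorem 4.6.1]{GLS88} yields, in deterministic polynomial time, a rational affine change of variables after which $P$ contains the unit ball and is contained in the ball of radius $R=4d^2$.
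The change in volume is a known determinant.

Write $P=\{u\mid\langle\hat a_i,u\rangle\le1\text{ for all }i\}$, so that $\|\hat a_i\|_2\le1$.
Let $L=\lceil d^2R/\eps\rceil$, and let $a_i$ be $L\hat a_i$ rounded to an integer vector.
Define
\[
Q=\{u\in[-R,R]^d\mid\langle a_i,u\rangle\le L\text{ for all }i\},
\]
and discard any zero rows.
With $\theta=dR/L$, we have $(1+\theta)^{-1}P\subseteq Q\subseteq(1+\theta)P$.
Hence $\Vol(Q)=e^{\pm\eps}\Vol(P)$.

Apply Lemma \ref{lem:embed} to $Q$, counting the box constraints among its rows.
Here $\ell$ is polynomial in the input size and $1/\eps$.
Divide the capacities by an integer larger than all of them, which changes $Z_H$ by a known factor.
Then apply Lemma \ref{lem:unit}.
One call to the FPTAS for $\Vol(P_{H'})$ gives $\Vol(P)$ within a factor $e^{\pm4\eps}$.
\end{proof}

Adding one more private vertex to each hyperedge shows that Theorem \ref{thm:hyper} also holds for $4$-uniform hypergraphs without repeated hyperedges.

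\section{Relaxed independence polytope}\label{sec:ind}

Let $\mathcal P$ be a poset on $[n]$ with $n\ge2$, and let $e(\mathcal P)$ be its number of linear extensions.
Let $a\ge16$ be an integer.
For each $u\in[n]$, create two sets $A_u$ and $B_u$ of $a$ vertices each.
Join every vertex of $A_u$ to every vertex of $B_v$ whenever $u\preceq v$.
The resulting bipartite graph $G$ has maximum degree $\Delta\in[a,na]$.
For large $a$, the margin $\delta=\delta(\Delta)$ satisfies
\[
\delta\ge w:=(na)^{-1+c}.
\]

Each pair $(A_u,B_u)$ spans a copy of $K_{a,a}$, and it will act as one real variable.
Draw the variables of each such block independently and uniformly from $I_{K_{a,a},\delta}$.
Put
\[
L_u=\max_{i\in A_u}x_i,\qquad U_u=\min_{i\in B_u}(1-x_i),
\]
so that $L_u\le U_u$.
Then
\begin{equation}\label{eqn:blocks}
\Vol(I_{G,\delta})=\Vol(I_{K_{a,a},\delta})^n\cdot\Pr[\,L_u\le U_v\text{ for all }u\prec v\,].
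\end{equation}
Integrating out the other variables gives
\[
\Vol(I_{K_{a,a},\delta})=a\int_0^{1/2+\delta}f(t)\,dt,\qquad f(t)=t^{a-1}\min\{1-t,\tfrac12+\delta\}^a.
\]
This can be computed exactly in polynomial time.
The density of $L_u$ is proportional to $f$ on $[0,\frac12+\delta]$, and hence is log-concave.

\begin{lemma}\label{lem:gap}
For every $g>0$, we have $\Pr[U_u-L_u>2g]\le2e^{-ag}$.
\end{lemma}

\begin{proof}
Let $\overline U=\min\{U_u,\frac12+\delta\}$ and $\underline L=\max\{L_u,\frac12-\delta\}$.
Note that $\underline L\le\overline U$.
Given the variables of $B_u$, those of $A_u$ are independent and uniform on $[0,\overline U]$.
So $\Pr[\overline U-L_u>g]\le e^{-ag}$.
Symmetrically, $\Pr[U_u-\underline L>g]\le e^{-ag}$.
Finally, $U_u-L_u\le(\overline U-L_u)+(U_u-\underline L)$.
\end{proof}

Define $\Phi(h):=\Pr[\,L_u\le L_v+h\text{ for all }u\prec v\,]$.
The $L_u$ are independent and have the same continuous law, so $\Phi(0)=e(\mathcal P)/n!$.
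This probability may be exponentially small, so we need a multiplicative bound on its growth.

\begin{lemma}\label{lem:phi}
Let $h_0=w/(2n)$.
For every $h\ge0$,
\[
\Phi(h)\le\Phi(0)\exp\Big(\frac{nh}{h_0}\big(10+\log(1/h_0)\big)\Big).
\]
\end{lemma}

\begin{proof}
We have $w\le a^{-1/2}\le\frac14$ and $w\le\delta$.
For $t\in[\frac12-w,\frac12]$, it follows that
\[
f(t)\ge(t(1-t))^a\ge4^{-a}(1-4w^2)^a\ge4^{-a}e^{-8}.
\]
Also $f\le4^{1-a}$ everywhere.
So the density of $L_u$ is at least $e^{-10}$ on this interval.

Choose $n$ subintervals of it, of length $h_0$ and at distance at least $h_0$ from each other.
Placing the $L_u$ in them according to a fixed linear extension shows that $\Phi(-h_0)\ge(e^{-10}h_0)^n$.

Marginals of log-concave functions are log-concave \cite{Pre73}, so $\Phi$ is log-concave.
Hence
\[
\log\Phi(h)-\log\Phi(0)\le\frac h{h_0}\big(\log\Phi(0)-\log\Phi(-h_0)\big),
\]
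and the lemma follows from $\Phi(0)\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ind}]
Let $\pi$ be the probability in \eqref{eqn:blocks}, and take $g=a^{-1}\log(2n\cdot n!/\eps)$.
By $L_v\le U_v$ and Lemma \ref{lem:gap},
\[
\Phi(0)\le\pi\le\Phi(2g)+2ne^{-ag}\le\Phi(2g)+\eps\,\Phi(0).
\]
For $h=2g$, the exponent in Lemma \ref{lem:phi} is $O\big(n^3a^{-c}\log(n\cdot n!/\eps)\log(na)\big)$.
This is at most $\eps$ for some $a=(n/\eps)^{O(1/c)}$.
Then $\pi=e^{\pm2\eps}\,e(\mathcal P)/n!$, and by \eqref{eqn:blocks} one call to the FPTAS approximates $e(\mathcal P)$.

For the converse, let $G$ be bipartite and $\delta=\frac12$.
Replacing $x_v$ by $1-x_v$ on one side turns $I_{G,1/2}$ into the order polytope of a poset $\mathcal P'$ of height at most two.
Its volume is $e(\mathcal P')/|V(G)|!$ \cite{Sta86}.
\end{proof}

\section{Concluding remarks}\label{sec:discuss}

The exponent $-1$ in Theorem \ref{thm:ind} is where the problem changes character.
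Yin and Zhang \cite{YZ26} approximate, in polynomially many arithmetic operations, the partition function of any spin system with edge weights $A_e\in[0,1]$ that satisfies
\[
\sum_{u\sim v}\Ex[1-A_{vu}(i,\sigma_u)]\le\tfrac1{100}\qquad\text{for every vertex $v$ and spin $i$}.
\]
Here $\sigma_u$ is drawn from the normalised external field, and there is no degree bound.
Divide $[0,\frac12+\delta]$ into cells of width $h$, use the cells as spins, and allow a pair of cells when their right endpoints sum to at most $1$.
The union of the allowed boxes lies between $(1-2h)I_{G,\delta}$ and $I_{G,\delta}$.
The sum above is at most $\Delta(4\delta+2h)$.
So their algorithm approximates $\Vol(I_{G,\delta})$ on all graphs when $\delta\le1/(500\Delta)$, while Theorem \ref{thm:ind} applies at $\delta=\Delta^{-1+c}$.

An immediate question is whether Theorem \ref{thm:PM} extends from formulas to general circuits.
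That would make an FPTAS for $\Vol(\PM(G))$ equivalent to the derandomisation of promise-$\mathsf{BPP}$.
Lemma \ref{lem:mincut} holds verbatim for monotone threshold circuits.
However, the weight $w_h$ counts the directed paths that start at $h$, and in a circuit there can be exponentially many.
The graph in Lemma \ref{lem:fisher} would then have exponential size.

The proof of Theorem \ref{thm:PM} also depends on the exponentially many cut inequalities, which are what evaluate the formula.
It therefore says nothing about bipartite graphs, or about other polytopes with polynomially many facets.
For such polytopes, Theorem \ref{thm:hyper} shows that it is enough to study $3$-uniform hypergraphs.
Whether ordinary graphs are already universal in the same sense is not resolved here.

\end{document}
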